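\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\AAA}{\mathbb{A}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sip}{Sip}
\DeclareMathOperator{\Slip}{Slip}
\DeclareMathOperator{\Gr}{Gr}
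\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}

\title{Border apolarity, one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the border apolarity theorem of Buczy\'nska and
Buczy\'nski for smooth projective toric varieties, including the existence of
an invariant ideal. The ideal is built one graded piece at a time, using only
the completeness of Grassmannians and the Borel fixed point theorem. The
multigraded Hilbert scheme plays no part in the construction. That the limits
of ideals of points form a component of this scheme is then deduced from the
openness of flat maps.
\end{abstract}

{\footnotesize
\noindent\textbf{keywords:}
secant variety, border apolarity, Grassmannian, ideals of points, toric variety.
\par}

\tableofcontents

\section{Introduction}

Border apolarity is used by many people who study tensors and have no other
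need for Hilbert schemes. This article gives a proof whose main part can be
read after a first course on varieties and algebraic groups.

Let $X$ be a smooth projective toric variety of positive dimension over $\CC$,
with Cox ring $S=\bigoplus_{D\in\Pic(X)}S_D$, where $S_D=H^0(X,D)$. A very
ample class $L$ embeds $X$ in $\PP(S_L^*)$. If $X$ is a product of projective
spaces, the elements $F\in S_L^*$ are tensors, homogeneous polynomials or
partially symmetric tensors. Fix an integer $r\geqslant1$.
\begin{itemize}
\item The \emph{secant variety} $\sigma_r(X)$ is the closure of the union of
the spans of $r$-tuples of points of $X$. A non-zero $F$ has \emph{border
rank} at most $r$ if $[F]\in\sigma_r(X)$.
\item The \emph{apolar ideal} $\Ann(F)\subset S$ consists, in degree $D$, of
those $\Theta\in S_D$ for which $F(\Theta\cdot S_{L-D})=0$.
\end{itemize}
Border apolarity detects the first notion inside the second. Put
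\[
  h(D)=\min(r,\dim S_D).
\]
A homogeneous ideal $I$ \emph{has Hilbert function $h$} if
$\dim S_D/I_D=h(D)$ for all $D$. Such ideals are the points of the multigraded
Hilbert scheme $\Hilb_S^h$. Following \cite{BB21}, write $\Sip_{r,X}$ for the
set of those among them which are the saturated ideals of $r$ distinct points
of $X$, and $\Slip_{r,X}$ for its closure in $\Hilb_S^h$.

\begin{thm}[Border apolarity, Buczy\'nska--Buczy\'nski]\label{thm_main}
Let $F\in S_L^*$ be non-zero, and let $B\subset\Aut(X)$ be a connected
solvable subgroup, possibly trivial, which fixes $[F]$. The following are
equivalent:
\begin{enumerate}
\item the border rank of $F$ is at most $r$;
\item some $I\in\Slip_{r,X}$ is contained in $\Ann(F)$;
\item some $B$-invariant $I\in\Slip_{r,X}$ is contained in $\Ann(F)$.
\end{enumerate}
Moreover, $\Slip_{r,X}$ is an irreducible component of $\Hilb_S^h$, and no
other component meets $\Sip_{r,X}$.
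\end{thm}

The equivalence of (i) and (ii) is \cite[Thm~3.15]{BB21}, item (iii) comes from
the Fixed Ideal Theorem \cite[Thm~4.3]{BB21}, and the component is that of
\cite[Prop.~3.13]{BB21}. Weak border apolarity \cite[Thm~1.2]{BB21} is the
implication (i)$\Rightarrow$(iii), where one retains from $I\in\Slip_{r,X}$
only that $I$ has Hilbert function $h$.

The original proof starts with the parameter space. It constructs the
component using semicontinuity for saturations in flat families, the Baire
theorem, and curves joining configurations of points. The ideal, and then an
invariant ideal, are obtained from the projectivity of $\Hilb_S^h$, a theorem
of Haiman and Sturmfels \cite{HS04}. A second proof \cite{BB26} covers all
algebraically closed fields, as well as cactus varieties and linear subspaces.
It relies on the openness of saturation \cite{JM22} and on a comparison with
the usual Hilbert scheme. Shorter accounts take the limit of a curve of ideals
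in every degree. Of these, \cite[\S\S2.3--2.4]{CHL19} treats the weak form for
tensors and refers to \cite{BB21} for general position and for invariance in
all degrees, while \cite[\S A.5]{DGIJL24} outlines the Veronese case with
limits in $\Hilb_S^h$.

Our proof rests on two observations. The first is that the ideal need not be
found all at once. Given a limit of finitely many graded pieces of ideals of
points, the possible next pieces form a non-empty closed subset of a single
Grassmannian. We choose a $B$-fixed point there and continue, never revising an
earlier choice. So existence and invariance come from the same induction, which
needs no curve of decompositions and no bound on the degrees that determine an
ideal. The second observation is that an ideal with Hilbert function $h$
vanishing at $r$ sufficiently general points is already the ideal of these
points, by a dimension count. Having such zeroes is an open condition, because
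flat maps are open. This gives the component without any study of saturation.

The ingredients have precedents. Projecting an incidence variety onto
$\sigma_r(X)$ is classical, and it is also the mechanism of
\cite[Lem.~3.16]{BB21}. Choosing a Borel-fixed subspace in the single degree
$L$ is the Normal Form Lemma of Landsberg and Micha{\l}ek
\cite[Lem.~3.1]{LM17}, and our induction repeats their step in each degree. A
morphism from general tuples of points to $\Hilb_S^h$ is used by Ma\'ndziuk
\cite{Man23}. For $r=1$ the component is exhibited as the closure of an
irreducible open set in \cite[\S5]{HS04}.

\subsection{Overview}

Section~\ref{sec_points} contains the linear algebra of ideals of points. In
Section~\ref{sec_border} we prove the three equivalences, with limits of ideals
defined by means of Grassmannians. Weak border apolarity is fully proved at
that point. Section~\ref{sec_hilb} identifies these limits with the points of a
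component of $\Hilb_S^h$, and it is the only place where \cite{HS04} is used.
Section~\ref{sec_fields}, which is not needed for Theorem~\ref{thm_main},
extends the proof to other base fields.

\section{Points in multihomogeneous coordinates}\label{sec_points}

All closures are taken in the Zariski topology, points are closed points, and
varieties may be reducible.

\subsection{Cox ring and apolarity}\label{sec_cox}

We use the standard description of $X$ from \cite[\S\S1, 2, 4]{Cox95}. The ring
$S$ is a polynomial ring $\CC[\alpha_1,\dots,\alpha_N]$, and each $S_D$ has a
finite basis of monomials. The variety $X$ is the quotient of an open set
$\widehat X\subset\AAA^N$, containing $(\CC^*)^N$, by a torus which acts on
each $S_D$ by scalars. The identity component $\Aut^0(X)$ is the quotient of
the group of graded automorphisms of $S$ by this torus. It is therefore a
linear algebraic group acting on the Grassmannians of each $S_D$, compatibly
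with taking ideals of points.

A point $q\in\widehat X$ defines the evaluation functional $\ev_q\in S_L^*$,
and the image of $q$ in $X\subset\PP(S_L^*)$ is $[\ev_q]$. For a tuple
$p=(p_1,\dots,p_r)\in\widehat X^r$, the saturated ideal $I(p)$ of its image in
$X$ is given by
\[
  I(p)_D=\{\Theta\in S_D\mid \Theta(p_1)=\dots=\Theta(p_r)=0\}.
\]
For $F\in S_L^*$ and a homogeneous ideal $I$ we have
\begin{align}
  F(I(p)_L)=0 &\iff F\in\langle \ev_{p_1},\dots,\ev_{p_r}\rangle,
     \label{equ_span}\\
  F(I_L)=0 &\iff I\subset\Ann(F). \label{equ_degree_L}
\end{align}
The first line holds because $I(p)_L$ is the common kernel of the $\ev_{p_i}$.
The second holds because $I_D\cdot S_{L-D}\subset I_L$ and $\Ann(F)_L=\ker F$.
Together they are the usual apolarity lemma; see \cite{Gal16} for its general
toric form.

\subsection{Generic Hilbert function}

Let $U_D\subset\widehat X^r$ be the set of tuples $p$ with
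$\codim I(p)_D=h(D)$. Call $p$ \emph{good} if it lies in every $U_D$. A good
tuple gives $r$ distinct points of $X$, since $h(mL)=r$ for large $m$. Hence
\[
  \Sip_{r,X}=\{I(p)\mid p \text{ is good}\}.
\]
The next lemma takes the place of \cite[Lem.~3.9]{BB21}.

\begin{lemma}\label{lem_good}
Each $U_D$ is open and non-empty, and the good tuples are dense in
$\widehat X^r$.
\end{lemma}

\begin{proof}
The codimension of $I(p)_D$ is the rank of the $r\times\dim S_D$ matrix
$(\mu(p_i))$, where $\mu$ runs through the monomials of degree $D$. So $U_D$ is
the locus where some maximal minor is non-zero. The terms in the expansion of
such a minor are, up to sign, distinct monomials in the $Nr$ coordinates of
$p$. Each maximal minor is thus a non-zero polynomial with coefficients
$\pm1$. Consequently, if the coordinates of $p$ are algebraically independent
over $\QQ$, then every tuple in the dense set $p+\ZZ^{Nr}$ is good.
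\end{proof}

\section{Ideals witnessing border rank}\label{sec_border}

\subsection{Limits of ideals of points}

Let $\Gr_D$ be the Grassmannian of subspaces of codimension $h(D)$ in $S_D$.
List the elements of $\Pic(X)$ as $D_1=L,D_2,D_3,\dots$, and put
\[
  \GG_k=\Gr_{D_1}\times\dots\times\Gr_{D_k},\qquad
  \tau_k(I)=(I_{D_1},\dots,I_{D_k})\in\GG_k
\]
for an ideal $I$ with Hilbert function $h$. The variety $\GG_0$ is a point.

\begin{defin}\label{def_limit}
A homogeneous ideal $I$ with Hilbert function $h$ is a \emph{limit ideal} if
$\tau_k(I)$ lies in the closure of $\tau_k(\Sip_{r,X})$ for every $k$.
\end{defin}

\begin{example}
Let $X=\PP^1$ and $r=2$. For $t\ne0$ the ideal
$(\alpha_2^2-t\alpha_1\alpha_2)$ belongs to $\Sip_{2,X}$. Each of its graded
pieces depends regularly on $t\in\CC$, so $(\alpha_2^2)$ is a limit ideal.
\end{example}

Proposition~\ref{prop_component} will show that the limit ideals are exactly
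the points of $\Slip_{r,X}$.

\begin{thm}\label{thm_limit}
Let $F$ and $B$ be as in Theorem~\ref{thm_main}. If $[F]\in\sigma_r(X)$, then
$\Ann(F)$ contains a $B$-invariant limit ideal. Conversely, if $\Ann(F)$
contains a limit ideal, then $[F]\in\sigma_r(X)$.
\end{thm}

\subsection{Adding one degree}

Replacing $B$ by its closure, we may assume it is a closed subgroup of
$\Aut^0(X)$. The Borel fixed point theorem \cite[Thm~III.10.4]{Bor91} says that
a connected solvable linear algebraic group acting on a non-empty complete
variety has a fixed point. We apply it to fibres of the projections between the
varieties
\begin{equation}\label{equ_Yk}
  Y_k=\overline{\bigl\{([\Phi],\tau_k(J)) \bigm|
        J\in\Sip_{r,X},\ \Phi(J_L)=0\bigr\}}
  \ \subset\ \PP(S_L^*)\times\GG_k .
\end{equation}
Each $Y_k$ is preserved by $B$, because $\Sip_{r,X}$ is.

\begin{lemma}\label{lem_lift}
We have $Y_0=\sigma_r(X)$. For each $k\geqslant0$, every $B$-fixed point of
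$Y_k$ is the projection of a $B$-fixed point of $Y_{k+1}$.
\end{lemma}

\begin{proof}
By \eqref{equ_span}, $Y_0$ is the closure of the union of the spans of good
tuples. The sum $\sum\lambda_i\ev_{p_i}$ is a polynomial function of
$(\lambda,p)$, and good tuples are dense. So an equation of $Y_0$ vanishes on
the span of every tuple, and $Y_0=\sigma_r(X)$.

The projection forgetting the factor $\Gr_{D_{k+1}}$ is a closed map, since
this factor is complete. It maps the set under the bar in \eqref{equ_Yk} for
$k+1$ onto the one for $k$, hence it maps $Y_{k+1}$ onto $Y_k$. The fibre over
a $B$-fixed point is therefore a non-empty, closed, $B$-invariant subset of
$\Gr_{D_{k+1}}$. By the Borel theorem it contains a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_limit}]
Suppose $[F]\in\sigma_r(X)=Y_0$. Applying Lemma~\ref{lem_lift} repeatedly, we
obtain $B$-invariant subspaces $I_D\in\Gr_D$, one for each $D$, such that
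\[
  ([F],I_{D_1},\dots,I_{D_k})\in Y_k\quad\text{for all }k.
\]
Each of the conditions
\[
  F(I_L)=0,\qquad\qquad \alpha_j\cdot I_D\subset I_{D+\deg\alpha_j}
\]
is closed and involves at most two degrees. Once $k$ is large enough to include
these degrees, the condition holds on the set under the bar in \eqref{equ_Yk},
hence on $Y_k$. Thus $I=\bigoplus_D I_D$ is an ideal, and $I\subset\Ann(F)$ by
\eqref{equ_degree_L}. It is a limit ideal because $Y_k$ projects into the
closure of $\tau_k(\Sip_{r,X})$.

Conversely, let $I\subset\Ann(F)$ be a limit ideal, and write
$S_L=I_L\oplus C$. The complements of $C$ form an open neighbourhood
$\Omega\subset\Gr_L$ of $I_L$. For $W\in\Omega$ let $F_W$ be the functional
which vanishes on $W$ and agrees with $F$ on $C$. If $W$ is the graph of
$\psi\in\Hom(I_L,C)$, then $F_W(u+c)=F(c-\psi(u))$ for $u\in I_L$ and $c\in C$.
So $W\mapsto F_W$ is regular on $\Omega$, and $F_{I_L}=F$. By
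\eqref{equ_span}, $F_W$ lies in the affine cone over $\sigma_r(X)$ for all
$W\in\Omega\cap\tau_1(\Sip_{r,X})$. Since $I_L$ is in the closure of this set,
$F$ lies in the cone too.
\end{proof}

\section{The component of the multigraded Hilbert scheme}\label{sec_hilb}

It remains to express Definition~\ref{def_limit} in terms of $H=\Hilb_S^h$.
From the construction of this scheme \cite[Thms~1.1, 2.2, 2.3 and \S3]{HS04} we
recall two facts.
\begin{itemize}
\item There is a universal ideal $\mathcal I\subset\mathcal O_H\otimes S$, and
the quotient by it is locally free of rank $h(D)$ in each degree $D$.
\item The maps $\tau_k\colon H\to\GG_k$ are morphisms, and they are closed
embeddings for large $k$.
\end{itemize}
We also use that a flat morphism of finite type between Noetherian schemes is
open \cite[Tag~01UA]{Stacks}.

\begin{prop}\label{prop_component}
The limit ideals are exactly the points of $\Slip_{r,X}$. This set is an
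irreducible component of $H$, and no other component meets $\Sip_{r,X}$.
\end{prop}

\begin{proof}
A point of $\Slip_{r,X}$ is a limit ideal because every $\tau_k$ is continuous.
The converse holds because some $\tau_k$ is a closed embedding. Fix such a $k$
and regard $H$ as a closed subscheme of $\GG_k$.

The set $U=U_{D_1}\cap\dots\cap U_{D_k}$ is open in $\AAA^{Nr}$ and non-empty,
hence irreducible. Kernels of matrices of constant rank vary regularly, so
\[
  \varphi\colon U\to\GG_k,\qquad
  p\mapsto\bigl(I(p)_{D_1},\dots,I(p)_{D_k}\bigr)
\]
is a morphism. The good tuples are dense in $U$ and their image is
$\Sip_{r,X}$. Therefore $\Slip_{r,X}=\overline{\varphi(U)}$ is irreducible.

Let $Z\subset H\times\AAA^N$ be the zero scheme of $\mathcal I$. It is flat
over $H$, as $(\mathcal O_H\otimes S)/\mathcal I$ is a direct sum of locally
free modules. The $r$-fold fibre product $Z\times_H\dots\times_H Z\to H$ is
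then flat, hence open. Its source consists of the pairs $(I,p)$ such that $I$
vanishes at $p_1,\dots,p_r$. Taking the image of the open subset where
$p\in U$, we find that
\[
  V=\{I\in H\mid I\subset I(p)\text{ for some }p\in U\}
\]
is open in $H$. For such $I$ and $p$ and for $j\leqslant k$, the spaces
$I_{D_j}\subset I(p)_{D_j}$ have the same codimension, so $I=\varphi(p)$ in
$\GG_k$. Thus
\[
  \Sip_{r,X}\subset V\subset\Slip_{r,X}.
\]
A component of $H$ which meets the non-empty set $\Sip_{r,X}$ meets $V$ in a
dense subset. It is therefore contained in the irreducible set $\Slip_{r,X}$,
and so equals it.
\end{proof}

Theorem~\ref{thm_limit} and Proposition~\ref{prop_component} together prove
Theorem~\ref{thm_main}.

\begin{rmk}
In the version of \cite{BB21} dated 17 October 2020, the component is found by
showing that any two points of $\Sip_{r,X}$ lie on a common component, and then
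applying the set-theoretic Lemma~3.12 of that paper. That lemma is false as
stated: cover a three-element set by its two-element subsets. The argument
above avoids this step.
\end{rmk}

\section{Other base fields}\label{sec_fields}

The setting of Section~\ref{sec_cox} is available over any algebraically closed
field, as in \cite{BB26}. Our arguments used $\CC$ only once, to find
algebraically independent coordinates in Lemma~\ref{lem_good}. The following
lemma replaces that sentence, and the rest of the proof is unchanged. In
\cite[Thm~2.12]{BB26} the corresponding statement is derived from generic
flatness and the openness of saturation; for products of projective spaces see
also \cite[\S3]{VT04}. We need only Dickson's lemma: every set of monomials has
finitely many minimal elements under divisibility.

\begin{lemma}
Over any algebraically closed field, the set of good tuples contains a
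non-empty open subset of $\widehat X^r$.
\end{lemma}

\begin{proof}
Each $U_D$ is still open and non-empty, since the minors in
Lemma~\ref{lem_good} have coefficients $\pm1$. For $j=1,\dots,r$ let $M_j$ be
the set of monomials $\mu$ with $h(\deg\mu)=j$. Let $\mathcal E$ be the finite
set of degrees of the minimal elements of $M_1,\dots,M_r$. We claim that every
$p\in\bigcap_{E\in\mathcal E}U_E$ with all coordinates non-zero is good.

Take $D$ with $h(D)=j>0$. A monomial of degree $D$ factors as $\mu\nu$, where
$\mu$ is minimal in $M_j$. Put $E=\deg\mu\in\mathcal E$. As $\nu$ vanishes at
no $p_i$, multiplication by $\nu$ embeds $S_E/I(p)_E$ in $S_D/I(p)_D$. Hence
$\codim I(p)_D\geqslant h(E)=h(D)$. The opposite inequality holds for every
tuple.
\end{proof}

\end{document}
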